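\documentclass{article}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\begin{document}

\title{Weak-noise solution for the avalanche size and return distributions of the coherent noise model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The returns of the coherent noise model have been described by $q$-Gaussians with $q=(\tau+2)/\tau$. That relation was derived for independent avalanches, with the size exponent $\tau$ taken from simulations. Here the size and return distributions are obtained rigorously from the dynamics, with all correlations kept. Sizes and returns have the same tail up to explicit constants, so independence is not needed. When the stress scale $\sigma$ and the reloading fraction $f$ tend to zero with $\sigma\ln(1/f)$ bounded below one, both densities are asymptotic to $\sigma f\,y^{-2}[1-\sigma\ln(y/\sigma f)]^{-2}$ inside the scaling region. The true exponent is thus $2$, and the logarithmic factor gives the fitted values of $\tau$ and $q$ as explicit functions of $\sigma$ and $f$. The central part of the return distribution converges to an explicit asymmetric law, which is not a $q$-Gaussian. We also show that the condition on $\sigma\ln(1/f)$ has the right threshold, and we obtain the distributions for a finite number of agents.
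\end{abstract}

\section{Introduction}

Many driven systems relax through avalanches whose sizes follow a power law $s^{-\tau}$. Self-organized criticality \cite{btw} is the best known explanation. The coherent noise model (CNM) \cite{newman,ns,sn} offers another, in which non-interacting agents respond to a common random stress.

A widely used probe of such systems is the distribution of returns, the differences $\Delta s$ between consecutive sizes. Caruso \textit{et al} \cite{caruso} fitted it by a $q$-Gaussian, proportional to $[1+\bar\beta(q-1)\Delta s^2]^{1/(1-q)}$. Celikoglu, Tirnakli and Queir\'os \cite{ctq} matched the tail of this function to that of the difference of two independent power-law variables and found
\begin{equation}
q=(\tau+2)/\tau . \label{qtau}
\end{equation}
From simulations they concluded that the CNM returns are $q$-Gaussian over their whole range, with a $\tau$ that depends on the stress scale $\sigma$. Relation (\ref{qtau}) has since been applied to other models \cite{bakar,zhang} and to astrophysical bursts \cite{frb}.

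This leaves two gaps. Consecutive avalanches of the CNM are dependent, since the model has aftershocks. Moreover, $\tau$ has to be measured. The available theory replaces the threshold distribution by its time average and gives $\tau=2$ for exponential stresses \cite{ns}, whereas simulations give $1.85\pm0.03$ \cite{sn}. Later analytical work treated the mean relaxation after a large event \cite{wilke} and the expected size of the next avalanche \cite{sarlis}. To our knowledge, neither stationary distribution has been derived without an uncontrolled approximation.

In this work we establish the following points. (i)~The equality of tail exponents behind Eq.~(\ref{qtau}) holds for the correlated dynamics. (ii)~For weak noise, the size density $p$ and the return density $P$ satisfy
\begin{equation}
p(y)\sim P(\pm y)\sim\frac{\sigma f}{y^2\,[1-\sigma\ln(y/\sigma f)]^2} \label{headline}
\end{equation}
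inside the scaling region, where $f$ is the reloading fraction. This determines the fitted $\tau$ and $q$ with no measured input. (iii)~The central part of the return distribution has an explicit limit, which is not a $q$-Gaussian. (iv)~The exponent $2$ ceases to describe the whole region once $\sigma\ln(1/f)>1$. (v)~The finite system is solved in the same limit.

Our method is to decompose an avalanche along the records of the past stresses. The step structure of the threshold distribution was used in \cite{sarlis}. Records were used in \cite{grejo} for a related model in which removed agents are not replaced; it is the replacement that produces the logarithm in Eq.~(\ref{headline}). A factor $(1-\sigma\ln t)^{-1}$ of the same origin appears in the mean-field analysis of \cite{wilke}.

\section{The coherent noise model}

Each of $N$ agents carries a threshold in $[0,1]$. At time $t$ an independent stress $\eta_t$ is drawn, and every agent with threshold at most $\eta_t$ receives a new uniform threshold. The fraction of agents affected is the avalanche size $s_t$. Each agent is then reloaded with a new uniform threshold, independently with probability $f\in(0,1)$. Unless stated otherwise, $\eta_t=\sigma\xi_t$ with $\xi_t$ exponential of mean one. Expectations are written $\av{\cdot}$.

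Put $v_t=\min(\eta_t,1)$. For $N=\infty$ the threshold density evolves by
\begin{equation}
s_t=\int_0^{v_t}\!\rho_{t-1},\qquad r_t=f+(1-f)s_t,\qquad
\rho_t(x)=r_t+(1-f)\rho_{t-1}(x)\ind_{x>v_t}. \label{dyn}
\end{equation}
This map contracts the $L^1$ distance between probability densities by the factor $1-f$. There is therefore a unique stationary state, which is a function of the past stresses, and we always work in it. Let $T(a)=\min\{k\ge1:\xi_{-k}>a\}$. Iterating Eq.~(\ref{dyn}) gives
\begin{gather}
\rho_{-1}(\sigma a)=\sum_{k=1}^{T(a)}(1-f)^{k-1}r_{-k},\label{rho}\\
s_t=\sum_{j<t}r_jK_{jt},\qquad K_{jt}=(1-f)^{t-j-1}\Big(v_t-\max_{j<i<t}v_i\Big)_+ ,\label{kernel}
\end{gather}
where an empty maximum is zero. The density $\rho_{-1}$ is nondecreasing and at least $f$. Hence $\Phi(v)=\int_0^v\rho_{-1}$ is convex, $\Phi(v)\ge fv$, and
\begin{equation}
s_0=\Phi(v_0),\qquad s_1=v_1r_0+(1-f)\big(\Phi(v_1)-s_0\big)_+ . \label{pair}
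\end{equation}
We write $s=s_0$ and $\Delta s=s_1-s_0$. Given $\Phi$, the size has an atom $e^{-1/\sigma}$ at $1$. At $y=\Phi(v)<1$ it has density $\sigma^{-1}e^{-v/\sigma}/\rho_{-1}(v)$. This conditional density is nonincreasing in $y$, and so is its average $p(y)$.

We now split an avalanche at the last larger stress. Fix a level $u>0$. Give a chain of times $t_0<\dots<t_n$, $n\ge0$, the weight
\[
\prod_{l=1}^n(1-f)K_{t_{l-1}t_l}\ind_{\xi_{t_l}\le u},
\]
and let $\Gamma_{jt}$ be the total weight of the chains from $j$ to $t$. Define
\[
\alpha_t=f\sum_{j\le t}\Gamma_{jt},\qquad \beta_t=(1-f)\sum_{j\le t}\ind_{\xi_j>u}\Gamma_{jt}.
\]
A chain of nonzero weight can neither land on nor jump over a time with $\xi>u$. Iterating Eq.~(\ref{kernel}) therefore gives $r_t=\alpha_t+S_u\beta_t$ for $-T(u)\le t<0$, where $S_u=s_{-T(u)}$. Let $B^\alpha(a)$ and $B^\beta(a)$ be the sum (\ref{rho}) with $r$ replaced by $\alpha$ and by $\beta$. With $\bar u=\min(u,1/\sigma)$, put
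\[
Z_u=\sigma\int_0^{\bar u}B^\alpha(a)\,da,\qquad W_u=\sigma\int_0^{\bar u}B^\beta(a)\,da .
\]
Then $Z_u+W_uS_u=\Phi(\sigma\bar u)\le1$, and
\begin{equation}
s_0=Z_u+W_uS_u\qquad\text{when }\xi_0=u. \label{affine}
\end{equation}
The first term comes from agents reloaded since the last larger stress, and the second is the aftershock of that stress. The pair $(Z_u,W_u)$ depends only on $T(u)$ and on the stresses strictly between times $-T(u)$ and $0$. So $S_u$ is independent of this pair and has the law of $s_0$ conditioned on $\xi_0>u$. Equation (\ref{affine}) is a level-dependent version of a random affine recursion \cite{kesten}.

The means can be computed exactly. Put $\lambda(a)=f+(1-f)e^{-a}$. The steps of a chain depend on disjoint sets of stresses, and the mean weight of one step, summed over its length, is
\[
\theta(u)=(1-f)\,\sigma\int_0^{\bar u}\frac{e^{-a}-e^{-u}}{\lambda(a)}\,da .
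\]
Summing geometric series, we get $\av{\alpha_t}=f/(1-\theta)$ and $\av{\beta_t}=(1-f)e^{-u}/(1-\theta)$. The event $T(a)\ge k$ is independent of $\alpha_{-k}$ and $\beta_{-k}$, and $\lambda(a)\ge e^{-a}$. Hence
\begin{gather}
\av{B^\alpha(a)}=\frac{\av{\alpha_t}}{\lambda(a)}\le\frac{fe^a}{1-\theta(u)},\qquad
\av{B^\beta(a)}=\frac{\av{\beta_t}}{\lambda(a)}\le\frac{e^{a-u}}{1-\theta(u)},\label{meanB}\\
w(u):=\av{W_u}=\frac{\theta'(u)}{1-\theta(u)},\qquad \av{Z_u}=\frac{fe^u\,w(u)}{1-f}.\label{meanW}
\end{gather}
Also $0\le\theta'\le\sigma$ and $\theta(\infty)=-\sigma\ln\lambda(1/\sigma)$, so that
\begin{equation}
\theta(u)\le\min(\sigma u,b),\qquad b:=\sigma\ln(1/f). \label{theta}
\end{equation}

We shall use one classical fact \cite[Sec.~4.1]{resnick}. The record values $a_1<a_2<\cdots$ of independent unit exponentials form a Poisson process of rate one. Given these values, the waiting times $g_i$ from record $i$ to record $i+1$ are independent and geometric with means $e^{a_i}$. Applied to $\xi_{-1},\xi_{-2},\dots$, it gives
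\begin{equation}
T(a)=1+\sum_{a_i\le a}g_i . \label{records}
\end{equation}

\section{Avalanche size and return distributions}

\subsection{Size independent case}

\paragraph{Returns inherit the tail of the sizes.}
\emph{For any distribution of nonnegative stresses, any $f\le1/4$ and all $y>0$,}
\begin{equation}
\gamma\,\Pr(s>4y)\le\Pr(\pm\Delta s>y)\le\Pr(s>y),\qquad \gamma=\Pr(4v_0\le v_1). \label{compare}
\end{equation}
For exponential stresses $\gamma=(1-e^{-5/(4\sigma)})/5$.

The upper bound holds because sizes are nonnegative. For the lower bound we use Eq.~(\ref{pair}) and the properties of $\Phi$, which do not depend on the stress distribution. If $4v_1\le v_0$, then $s_1\le s_0/4+fv_0/4\le s_0/2$, so $-\Delta s\ge\Phi(v_0)/2$. If $4v_0\le v_1$, then $s_0\le\Phi(v_1)/4$ by convexity, so $\Delta s\ge(\frac9{16}-\frac14)\Phi(v_1)\ge\Phi(v_1)/4$. Both probabilities are thus at least $\Pr(\Phi(v_1)>4y,\ 4v_0\le v_1)$. Given $\Phi$, both $\ind_{\Phi(v_1)>4y}$ and $\Pr(4v_0\le v_1\mid v_1)$ are nondecreasing in $v_1$. They are therefore nonnegatively correlated, which proves Eq.~(\ref{compare}).

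Thus, when $\gamma>0$, a power-law range in the cumulative distribution of sizes is reproduced with the same exponent in both tails of the returns. This is the content of Eq.~(\ref{qtau}).

\paragraph{The scaling region.}
By the \emph{weak-noise limit} we mean $\sigma\to0$ and $f\to0$ with $b\le b_0$, for a fixed $b_0<1$. Limits are taken along arbitrary sequences of parameters. The symbols $\sim$ and $\ll$ mean that the ratio tends to $1$ and to $0$, and $C$ denotes constants depending only on $b_0$. For a size $y$, put
\[
L=\ln\frac{y}{\sigma f},\qquad \chi=\sigma L .
\]
We say that $y\gg\sigma f$ has \emph{depth} $m\in\{0,1,\dots\}$ if $\sigma^{m+2}\ll y\ll\sigma^{m+1}$, and depth $\infty$ if $y\ll\sigma^n$ for every $n$. Our main result is the following. \emph{In the weak-noise limit, for $y$ of depth $m$,}
\begin{gather}
\Pr(s>y)\sim\Pr(\pm\Delta s>y)\sim\frac{\sigma f}{y}A_m(\chi),\qquad
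p(y)\sim P(\pm y)\sim\frac{\sigma f}{y^2}A_m(\chi),\label{main}\\
A_m(\chi)=\frac1{1-\chi}\sum_{n=0}^m\frac{[-\ln(1-\chi)]^n}{n!}.\nonumber
\end{gather}
\emph{For $y\gg\sigma$ the three probabilities are $o(\sigma f/y)$.} The $n$th term of $A_m$ is the contribution of aftershocks of generation $n$. Since $A_\infty=(1-\chi)^{-2}$, infinite depth gives Eq.~(\ref{headline}).

To prove this, define for $\ell\ge0$
\begin{gather*}
G(\ell,y)=e^L\Pr(s_0>y,\ \xi_0>\ell),\qquad
H(\ell,y)=\int_\ell^\infty e^{L-u}\Pr(Z_u>y)\,du,\\
\M G(\ell,y)=\int_\ell^\infty\av{W_u\,G(u,y/W_u)}\,du=\int_\ell^\infty e^{L-u}\Pr(W_uS_u>y)\,du .
\end{gather*}
The first integral in the last line defines a linear operator $\M$, in which $W_u=0$ contributes zero. Let $u_*=(1+b_0)/(2\sigma)$. The appendix proves the following four estimates.
\begin{itemize}
\item[(a)] $H\le C$, $H(\ell,y)\le e^{L-\ell}$, and $\sup_yH(u_*,y)\to0$. If $y<1$ and $\ell\le L$, then $H(0,y)-H(\ell,y)\le Ce^{\ell-L}$.
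\item[(b)] $H(0,y)\to0$ if $y\gg\sigma$.
\item[(c)] $H(0,y)\sim1/(1-\chi)$ if $\sigma f\ll y\ll\sigma$.
\item[(d)] $G\le C$, and $G=H+\M G+o(1)$ uniformly in $\ell$ and $y$.
\end{itemize}

By Eqs.~(\ref{meanW}) and (\ref{theta}), $w\le C\sigma$ and $\int_0^\infty w\le-\ln(1-b_0)$. So $\M^n$ has norm at most $C^n/n!$ on bounded functions, and (d) gives $G=\sum_n\M^nH+o(1)$. We may take the limit term by term. The term $n=0$ is given by (b) and (c). For $n\ge1$,
\[
\M^nH(0,y)=\int_{0<u_1<\dots<u_n}\av{W_{u_1}\cdots W_{u_n}\,H(u_n,y')}\,du_1\cdots du_n,
\]
where the $W_{u_i}$ are independent and $y'=y/(W_{u_1}\cdots W_{u_n})$.

By (a), the region $u_n>u_*$ is negligible. For $u\le u_*$ we have $\av{W_u^2}\le C\sigma^2$, by Eq.~(\ref{moments}) of the appendix. Hence, for fixed $\kappa>1$, restricting every $W_{u_i}$ to $[\sigma/\kappa,\kappa\sigma]$ changes the integral by $O(1/\kappa)$. After this restriction $y'$ is of order $y/\sigma^n$.

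If $n>m$, or if $y\gg\sigma$, then $y'\gg\sigma$ and the term vanishes by (b). If $n\le m$, then $\sigma f\ll y'\ll\sigma$ and $\ln(y'/\sigma f)=L+O(\ln(1/\sigma))$. By (a) and (c), $H(u_n,y')$ equals $(1-\chi)^{-1}+o(1)$ for $u_n<L-\sigma^{-1/2}$, and $o(1)$ for $u_n>L+\sigma^{-1/2}$. The range in between contributes $O(\sigma^{1/2})$. Letting $\kappa\to\infty$, we find
\[
\M^nH(0,y)=\frac1{(1-\chi)\,n!}\Big(\int_0^Lw\Big)^n+o(1).
\]
For $u\le L$ we have $(1-f)\sigma(1-e^{-u})/(1+fe^L)\le\theta'(u)\le\sigma$, and $fe^L=y/\sigma\to0$. Thus $\theta(L)=\chi+o(1)$ and $\int_0^Lw=-\ln(1-\chi)+o(1)$. This proves the statements about $\Pr(s>y)$.

We turn to the returns. Let $y<1$ and $L\to\infty$. For fixed $\kappa$, Eq.~(\ref{affine}), (a) and (d) give
\[
e^L\Pr(s_0>y,\ \xi_0\le\kappa)\le2\big[H(0,y/2)-H(\kappa,y/2)\big]+C\kappa\sigma\to0 .
\]
By independence, $e^L\Pr(s_0>y,\ \xi_1>\kappa)\le Ce^{-\kappa}$. Splitting according to whether $\xi_1>\kappa$, using stationarity, and letting $\kappa\to\infty$, we obtain
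\begin{equation}
\Pr(s_0>y,\ s_1>y)+\Pr(s_0>y,\ v_0<v_1)=o(\sigma f/y). \label{joint}
\end{equation}
For $0<\epsilon<1$,
\[
\Pr\big(s>(1+\epsilon)y\big)-\Pr(s_0>\epsilon y,\ s_1>\epsilon y)\le\Pr(\pm\Delta s>y)\le\Pr(s>y),
\]
so the statements about $\Pr(\pm\Delta s>y)$ follow.

For the densities we use monotonicity. Suppose that a nonincreasing function has integral $(A+o(1))\sigma f/(\kappa y)$ over $(\kappa y,\infty)$ for every fixed $\kappa>0$. Comparison with its averages over $[(1-\epsilon)y,y]$ and $[y,(1+\epsilon)y]$ shows that its value at $y$ is $(A+o(1))\sigma f/y^2$. This applies to $p$. It also applies to positive returns on the event $v_1<1$, because $s_1$ has a nonincreasing density given the past.

For negative returns on the event $v_0<1$, fix $\Phi$ and $v_1$ and put $D=s_0-v_1r_0$. By Eq.~(\ref{pair}), $-\Delta s=D$ if $v_0\ge v_1$. Otherwise $s_0<\Phi(v_1)$ and $-\Delta s=D-(1-f)(\Phi(v_1)-s_0)$. Both expressions are increasing affine functions of $s_0$, nonpositive at $s_0=0$. On $(0,\infty)$ the density of $-\Delta s$ is therefore $P_1-P_2+P_3$ with each $P_i$ nonincreasing. Here $P_1$ is the density of $D$ on $v_0<1$, while $P_2$ and $P_3$ are those of $D$ and $-\Delta s$ on $v_0<v_1$. Since $D$ and $-\Delta s$ are at most $s_0$, Eq.~(\ref{joint}) shows that the monotonicity argument applies to $P_2$ and $P_3$ with $A=0$. It then applies to $P_1$ with $A=A_m$.

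On the omitted events, $\Delta s=1-s_0$ and $-\Delta s=1-v_1$, respectively. At $y\le1/2$ they add at most $2e^{-1/\sigma}\ll\sigma f$ to the tails and densities. This completes the proof of Eq.~(\ref{main}).

\paragraph{The fitted exponents.}
Fix $b\in(0,1)$. The scaling region $\sigma f<y<\sigma$ corresponds to $0<\chi<b$. Equation (\ref{headline}) holds uniformly for $\sqrt\sigma\le\chi\le b-\sqrt\sigma$, which is all but a vanishing fraction of that region on a logarithmic axis. In this window, $\ln p(y)$ and $\ln P(\pm y)$ both equal $\ln(\sigma f)-2\ln y-2\ln(1-\chi)+o(1)$. The least-squares slope of $-2\ln(1-\chi)$ on $[0,b]$ is
\[
c(b)=\frac{12}{b^3}\int_0^b\frac{\chi(b-\chi)}{1-\chi}\,d\chi
=\frac{12}{b^3}\Big[b-\frac{b^2}2+(1-b)\ln(1-b)\Big],
\]
which increases from $2$ to $6$ with $b$. Since $d\chi=\sigma\,d\ln y$, \emph{log-log regression over the window, with uniform weight in $\ln y$, yields}
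\begin{equation}
\tau_{\rm fit}=2-c(b)\,\sigma+o(\sigma),\qquad q_{\rm fit}=2+\tfrac12c(b)\,\sigma+o(\sigma), \label{fit}
\end{equation}
where $-2/(q_{\rm fit}-1)$ is the fitted slope of either return tail.

The dependence of $\tau$ on $\sigma$ is thus, to this order, a logarithmic correction to the exponent $2$. For $\sigma=0.05$ and $f=10^{-7}$ we have $b\approx0.81$ and $c(b)\approx3.74$. Equation (\ref{fit}) then gives $q_{\rm fit}\approx2.09$, the value quoted in \cite{ctq}. This agreement is only indicative, since the $o(\sigma)$ term has not been bounded at that $\sigma$ and the fitting windows differ.

\paragraph{The central part.}
\emph{In the weak-noise limit, $\Delta s/(\sigma f)$ converges to a variable $X$ with}
\begin{equation}
\av{e^{i\omega X}}=\int_0^\infty\!\!\int_0^\infty\exp\Big\{-u-u'-\mu+i\omega[u'+h(0)]
+\int_0^\mu\frac{da}{1+e^a(e^{-i\omega h(a)}-1)}\Big\}\,du\,du', \label{cf}
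\end{equation}
\emph{where $\mu=\max(u,u')$ and $h(a)=\mu-u-|a-u|$. Its tails satisfy $\Pr(\pm X>z)\sim1/z$ as $z\to\infty$. Its law is not symmetric about zero, and it is not a $q$-Gaussian for any $q$, width or center.}

By (d), $\Pr(s>\epsilon f)\le C\sigma/\epsilon$, so $r_j/f\to1$ in probability. The sum (\ref{kernel}) extends back only to the last larger value of $\xi$, a time that does not depend on $\sigma$ or $f$. Hence
\[
\frac{s_t}{\sigma f}\to U_t=\sum_{j<t}\Big(\xi_t-\max_{j<i<t}\xi_i\Big)_+
\]
in probability, and $X=U_1-U_0$. Given $\xi_0=u$ and $\xi_1=u'$, we have $U_0=\int_0^uT(a)\,da$ and $U_1=u'+\int_u^\mu T(a)\,da$. By Eq.~(\ref{records}),
\[
X=u'+h(0)+\sum_{a_i\le\mu}g_i\,h(a_i).
\]
The exponential formula for Poisson processes now gives Eq.~(\ref{cf}).

For the tails, let $z_n\to\infty$. Choose $\sigma_n\to0$ and $f_n=\sqrt{\sigma_n}$ so small that $z_nf_n\to0$ and $\Pr(|\Delta s/(\sigma_nf_n)-X|>1)\le z_n^{-2}$. The sizes $\sigma_nf_n(z_n\pm1)$ have depth $0$ and $\chi\to0$. Equation (\ref{main}) therefore gives $z_n\Pr(\pm X>z_n)\to1$.

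The only $q$-Gaussians with these tails have $q=2$ and density $[\pi^2+(z-z_0)^2]^{-1}$, which never exceeds $1/\pi^2$. But on the event $\xi_{-1}>\xi_0>\xi_1$, of probability $1/6$, the variable $-X=\xi_0-\xi_1$ is exponential with rate $2$. Thus $\Pr(-\epsilon<X<0)\ge(1-e^{-2\epsilon})/6\sim\epsilon/3$. The central peak is more than three times higher than any $q$-Gaussian with the correct tails allows.

Finally, $X<0$ whenever $\xi_1<\xi_0$, since then $U_1=\xi_1<\xi_0\le U_0$. On the event $\xi_{-1}<\xi_0<\xi_1<\xi_{-2}$ we have $X=3(\xi_1-\xi_0)-(\xi_0-\xi_{-1})$, which is also negative with positive probability. So $\Pr(X<0)>1/2$, which is impossible for independent, identically distributed avalanches.

\paragraph{Weaker reloading.}
Newman and Sneppen observed that scaling breaks down for $f<e^{-1/\sigma}$ \cite{ns}. The precise statement is as follows. \emph{For any fixed $0<d<b$, with $f=e^{-b/\sigma}$ and $y=e^{-d/\sigma}$,}
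\begin{equation}
\lim_{\sigma\to0}\sigma\ln\Pr(s>y)=\lim_{\sigma\to0}\sigma\ln\Pr(\pm\Delta s>y)=-\min(b-d,1). \label{ld}
\end{equation}
On this scale the tail is $f/y$ throughout when $b\le1$. When $b>1$ it is flat for $d<b-1$, so the threshold $1$ in the weak-noise limit cannot be raised.

By Eq.~(\ref{compare}) it suffices to treat $s$. Fix $\delta,\epsilon\in(0,1)$ and put $u_\delta=(1-\delta)/\sigma$. Iterating Eq.~(\ref{affine}) along the records $a_i$ of $\xi_0,\xi_{-1},\dots$ gives
\[
s\le\sum_{a_i\le u_\delta}W_{a_1}\cdots W_{a_{i-1}}Z_{a_i}+\prod_{a_i\le u_\delta}W_{a_i},
\]
where the pairs $(Z_{a_i},W_{a_i})$ are independent given the records. By the Poisson property and Eq.~(\ref{meanW}), the sum has mean
\[
\int_0^{u_\delta}\av{Z_u}\,e^{\int_0^u(w-1)}\,du=\frac{f\,\theta(u_\delta)}{(1-f)(1-\theta(u_\delta))}\le\frac{2f}\delta .
\]
Since $w\le\sigma/\delta$ on $[0,u_\delta]$, the $\epsilon$th moment of the product is
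\[
\exp\int_0^{u_\delta}\big(\av{W_u^\epsilon}-1\big)\,du\le\exp\big\{-u_\delta[1-(\sigma/\delta)^\epsilon]\big\}.
\]
Markov's inequality bounds the upper limit in Eq.~(\ref{ld}) by $-\min(b-d,\,1-\delta-\epsilon d)$, and we let $\delta,\epsilon\to0$.

For the lower bound, $\Pr(s=1)=e^{-1/\sigma}$ settles the case $b-d\ge1$. If $b-d<1$, put $u=(b-d+\delta)/\sigma$ with $\delta$ small. The event $\{\xi_0>u+1,\ T(u)>e^u/2\}$ has probability at least $e^{-u-1}/2$. On it, Eq.~(\ref{rho}) gives $s\ge\sigma[1-(1-f)^{T(u)}]\ge\sigma fe^u/4>y$ for small $\sigma$. Letting $\delta\to0$ proves Eq.~(\ref{ld}).

\subsection{Size dependent case}

Let $n_t$ be the number of agents hit by the stress at time $t$ in a system of $N$ agents, and let $\Delta n=n_1-n_0$. Given the stresses, the agents are independent with threshold density $\rho_{t-1}$. So $n_t$ is conditionally binomial with parameters $N$ and $s_t$, where $s_t$ is the size in the infinite system.

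\emph{Let $k\ge2$ be an integer, fixed or growing, such that $y=k/N$ has depth $m$. In the weak-noise limit,}
\begin{equation}
\Pr(n_0\ge k)\sim\Pr(\pm\Delta n\ge k)\sim\frac{N\sigma f\,A_m(\chi)}{k-1}. \label{finite}
\end{equation}

Indeed, $\Pr(n_0\ge k)=\Pr(s>V)$, where $V$ is the $k$th smallest of $N$ independent uniform variables. Dividing the density of $V$ by its argument gives $N/(k-1)$ times the density of $V'$, the $(k-1)$th smallest of $N-1$. Hence, exactly,
\[
\Pr(n_0\ge k)=\frac{N\sigma f}{k-1}\,\av{G(0,V')}.
\]
The variables $\ln(V'/y)$ are tight: $NV'$ has a gamma limit for fixed $k$, and $V'/y\to1$ as $k\to\infty$. Since $G$ is bounded, Eq.~(\ref{main}) gives the result for $n_0$.

For the returns,
\[
\Pr(n_1\ge k+\lfloor\epsilon k\rfloor)-\Pr(n_1\ge k,\ n_0>\epsilon k)\le\Pr(\Delta n\ge k)\le\Pr(n_1\ge k).
\]
Apply Markov's inequality to $n_1(n_1-1)$ and to $n_0$. Given the stresses, the subtracted probability is at most $\min\{1,\,2(s_1/y)^2,\,s_0/(\epsilon y)\}$. We average this using $\Pr(s>z)\le C\sigma f/z$, with $0<\delta<1$. The event $s_1\le\delta y$ contributes at most $C\delta\,\sigma f/y$. The event $\{s_1>\delta y,\ s_0\le\delta^2y\}$ contributes at most $C(\delta/\epsilon)\,\sigma f/y$. The remainder is $o(\sigma f/y)$ by Eq.~(\ref{joint}). Letting $\delta\to0$ and then $\epsilon\to0$ proves Eq.~(\ref{finite}) for $\Delta n$. Exchanging the two times proves it for $-\Delta n$.

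For $k\to\infty$, Eq.~(\ref{finite}) coincides with the infinite-size law. For fixed $k$ it gives $\Pr(\Delta n=\pm k)\sim N\sigma fA_m/[k(k-1)]$. Within the scaling region, finite $N$ therefore modifies only events involving a few agents. It creates no cutoff at $k\ll N\sigma$, and $N\sigma$ corresponds to the size at which the infinite system also leaves the power law.

\section{Conclusion}

We have derived the avalanche size and return distributions of the CNM without assuming independent avalanches or a time-averaged threshold distribution. The relation $q=(\tau+2)/\tau$ of \cite{ctq} survives as a relation between tail exponents. For weak noise both exponents equal $2$, and the replacement of agents multiplies the power law by $[1-\sigma\ln(y/\sigma f)]^{-2}$. This factor makes the fitted exponents depend on the parameters, as given by Eq.~(\ref{fit}). The $q$-Gaussian shape does not survive in the central part, where the limit is the asymmetric law (\ref{cf}).

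The decomposition (\ref{affine}) and the bounds (\ref{compare}) hold at every $\sigma$, whereas the formulas for the distributions are asymptotic. We have not determined the shape of the cutoff at $y$ of order $\sigma$ and above, or of the crossovers between consecutive depths.

\appendix
\section{Estimates for the integral equation}

Throughout we work in the weak-noise limit, with $\sigma$ and $f$ small enough. We write $\|\cdot\|$ for the $L^2$ norm.

\paragraph{Second moments.}
We first show that, for $u\le u_*$,
\begin{equation}
\|W_u\|\le C\sigma,\qquad\|Z_u\|\le C\sigma\ln(1+fe^u). \label{moments}
\end{equation}
For $-T(u)\le j<0$, the sum $\sum_{j<t<0}(v_t-\max_{j<i<t}v_i)_+$ telescopes and is at most $\sigma u\le(1+b_0)/2$. Summing over the number of steps of a chain gives $\sum_{j\le t<0}(1-f)^{j-t}\Gamma_{jt}\le C$. Hence, for $a\le u$,
\[
B^\beta(a)\le C,\qquad B^\alpha(a)\le C\sum_{k=1}^{T(u)}f(1-f)^{k-1}\le C\min\{1,fT(u)\}.
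\]
Together with Eq.~(\ref{meanB}), this gives $\|B^\beta(a)\|^2\le Ce^{a-u}$ and $\|B^\alpha(a)\|^2\le C\min(1,fe^a)$. Since $\av{T(u)^3}\le6e^{3u}$, the Cauchy--Schwarz inequality also gives
\[
\|B^\alpha(a)\|^2\le\av{B^\alpha(a)}^{1/2}\av{B^\alpha(a)^3}^{1/2}\le Cf^2e^{2u}e^{(a-u)/2}.
\]
Now integrate the norms over $a$, using the last bound when $fe^u\le1$ and the previous one otherwise. Minkowski's inequality yields Eq.~(\ref{moments}).

\paragraph{Proof of (a) and (b).}
For $y\ge1$ the functions $G$, $H$ and $\M G$ vanish, so let $y<1$. Then $e^{L-u_*}\le\sigma^{-1}e^{-(1-b_0)/(2\sigma)}\to0$, and in particular $L\le u_*$. By Eq.~(\ref{moments}),
\begin{equation}
\Pr(Z_u>y)\le Ce^{2(u-L)}\qquad(u\le u_*). \label{cheb}
\end{equation}
Using this for $u\le L$ and the trivial bound $1$ otherwise gives all of (a). Equation (\ref{moments}) also gives
\[
H(0,y)\le\frac{C\sigma}{fy}\int_0^\infty e^{-u}\ln^2(1+fe^u)\,du+e^{L-u_*}\le\frac{C\sigma}y+o(1),
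\]
which proves (b).

\paragraph{Proof of (c).}
Pass to a subsequence along which $\chi\to\chi_0\le b_0$. Fix $z>0$ and put $u=L-\ln z$. Then $u\to\infty$, $fe^u\to0$ and $\sigma u\to\chi_0$. We claim that
\begin{equation}
\frac{Z_u}{\sigma fe^u}-\frac{e^{-u}}{1-\chi_0}\int_0^uT(a)\,da\to0\qquad\text{in }L^1. \label{lln}
\end{equation}

Fix an integer $J$ and put $\nu=\lceil e^u/u\rceil$. Let $Q_j$ be the total weight of the chains that start at $j$ and have at most $J$ steps, each of length at most $\nu$, with the indicators $\ind_{\xi\le u}$ omitted. The sequence $Q_j$ is stationary, and $Q_j$ depends only on $\xi_{j+1},\dots,\xi_{j+J\nu}$. Since $\sum_tK_{jt}\le1$, we have $Q_j\le J+1$. Its mean is $\sum_{i\le J}\vartheta^i$, where
\[
\vartheta=(1-f)\sum_{k=1}^\nu\av{K_{0k}}=\sigma\sum_{k=1}^\nu\frac{[(1-f)(1-e^{-1/\sigma})]^k}k\to\chi_0,
\]
because $e^{-1/\sigma}\le f$, $f\nu\to0$ and $\sigma\ln\nu\to\chi_0$.

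A sum of $O(e^u)$ consecutive $Q_j$ has variance $O(\nu e^u)=o(e^{2u})$. By Chebyshev's inequality and monotonicity in $k$,
\[
\max_{k\le\kappa e^u}\ e^{-u}\Big|\sum_{-k\le j<-J\nu}Q_j-k\sum_{i\le J}\chi_0^i\Big|\to0
\]
in probability, for every fixed $\kappa$. The omitted indicators equal one at times strictly between $-T(u)$ and $0$. So, for $a\le u$,
\[
B^\alpha(a)\ge f(1-f)^{T(u)}\sum_{-T(a)\le j<-J\nu}Q_j .
\]

Put $Y(a)=e^{-u}[T(a)/(1-\chi_0)-B^\alpha(a)/f]$ and keep $u-a$ fixed. The variable $e^{-u}T(u)$ is bounded in $L^2$, $fT(u)\to0$ in probability, and $J$ is arbitrary. Hence the positive part $Y(a)_+$ tends to zero in probability. As $Y(a)_+\le Ce^{-u}T(u)$, it also tends to zero in mean. Equations (\ref{meanB}) and (\ref{theta}) give $\av{Y(a)}\ge-o(1)$, so
\[
\av{|Y(a)|}=2\av{Y(a)_+}-\av{Y(a)}\to0 .
\]
Since $\av{|Y(a)|}\le Ce^{a-u}$, dominated convergence in the variable $u-a$ proves Eq.~(\ref{lln}).

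By Eq.~(\ref{records}), $\int_0^uT=u+\sum_{a_i\le u}(u-a_i)g_i$. The Laplace transform of $e^{-u}\int_0^uT$ at $\omega>0$ is therefore
\[
\exp\Big\{-\omega ue^{-u}-\int_0^u\Big[1-\frac1{1+e^{u-a}(e^{\omega ae^{-u}}-1)}\Big]da\Big\}
\to\exp\Big\{-\int_0^\infty\frac{\omega a\,da}{e^a+\omega a}\Big\}.
\]
Here the integrand is dominated by $\omega ae^{-a}$, because $1-e^{-x}\le x$. The limit is the transform of a variable $\zeta$ with mean $\int_0^\infty ae^{-a}da=1$. Thus $Z_u/(\sigma fe^u)$ converges in law to $\zeta/(1-\chi_0)$. Changing variables from $u$ to $z$,
\[
H(0,y)=\int_0^{e^L}\Pr\Big(\frac{Z_u}{\sigma fe^u}>z\Big)dz\to\int_0^\infty\Pr\Big(\frac\zeta{1-\chi_0}>z\Big)dz=\frac1{1-\chi_0},
\]
since Eq.~(\ref{cheb}) bounds the integrand by $\min(1,C/z^2)$.

\paragraph{Proof of (d).}
Equation (\ref{affine}) gives $G(\ell,y)\le2(H+\M G)(\ell,y/2)$. The function $\bar G(\ell)=\sup_yG(\ell,y)$ is at most $1/(\sigma f)$ and satisfies $\bar G(\ell)\le C+2\int_\ell^\infty w\bar G$. Gronwall's inequality gives $G\le C$.

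For $0<\epsilon<1$, let $\mathcal E_u$ be the event that both $Z_u$ and $W_uS_u$ exceed $\epsilon y$. Then
\[
\ind_{Z_u+W_uS_u>(1+\epsilon)y}-\ind_{\mathcal E_u}\le\ind_{Z_u>y}+\ind_{W_uS_u>y}\le\ind_{Z_u+W_uS_u>y}+\ind_{\mathcal E_u}.
\]
Hence, for $y<1$,
\[
|G-H-\M G|\le e^L\Pr\big(y<s\le(1+\epsilon)y\big)+\int_0^\infty e^{L-u}\Pr(\mathcal E_u)\,du .
\]
Monotonicity gives $p(y)\le(2/y)\Pr(s>y/2)\le C\sigma f/y^2$. Allowing for the atom at $1$, the first term is at most $C\epsilon+e^{-1/\sigma}/(\sigma f)=C\epsilon+o(1)$.

The integrand in the second term has three bounds. It is at most $e^{L-u}$. It is at most $\epsilon^{-1}\av{W_uG(u,\epsilon y/W_u)}\le C\sigma/\epsilon$. For $u\le L$ it is at most $C\epsilon^{-2}e^{u-L}$, by Eq.~(\ref{cheb}). The second term is therefore at most
\[
C\epsilon^{-2}\int_{-\infty}^\infty\min(\sigma,e^{-|u-L|})\,du\le C\epsilon^{-2}\sigma\ln(1/\sigma).
\]
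Letting $\sigma\to0$ and then $\epsilon\to0$ proves (d).

\end{document}
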